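\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\cx}{cx}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\tr}{\pitchfork}
\title[Uniform powers and right-angled Artin groups]{Right-angled Artin groups and uniform powers of mapping classes of bounded dilatation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Koberda proved that suitable powers of finitely many mapping classes generate a subgroup of a right-angled Artin group. His exponent depends on the collection. We show that such an embedding exists for an exponent that depends only on the surface and on an upper bound for the dilatations. The number of mapping classes and their relative position play no role. For Dehn twists, every exponent above a constant depending only on the surface works. It follows that any finite set of mapping classes has powers whose normal closure is locally a subgroup of a right-angled Artin group.
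\end{abstract}
\maketitle

\section{Introduction and statement of results}

\subsection{Overview}
Let $\Sigma$ be an orientable surface of genus $g$ with $p$ punctures and $\chi(\Sigma)<0$. We assume that $\xi=3g-3+p$ is positive, since otherwise $\Mod(\Sigma)$ is finite.

Koberda \cite[Theorem 1.1]{Kob} showed that large powers of an irredundant collection of Dehn twists and pseudo-Anosov maps of connected subsurfaces generate the expected right-angled Artin group. Hence any finitely many mapping classes have powers that generate a subgroup of a right-angled Artin group. He asked whether the exponent in this last statement can be made uniform. The aim of this paper is to obtain the embedding with one exponent for all finite collections of bounded dilatation.

\subsection{Uniform powers of mapping classes}
Each $f\in\Mod(\Sigma)$ has a pure power $f^j$. The {\bf dilatation} $\lambda(f)$ is the $j$th root of the largest stretch factor of a pseudo-Anosov component of $f^j$. We set $\lambda(f)=1$ if there is no such component.

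\begin{thm}\label{t:main}
For every $\lambda\geq1$ there is an $N=N(\Sigma,\lambda)$ with the following property. If $f_1,\ldots,f_k$ is any finite collection of mapping classes of dilatation at most $\lambda$, then $\langle f_1^N,\ldots,f_k^N\rangle$ embeds in a right-angled Artin group.
\end{thm}

There is no hypothesis on $k$, on the supports, on boundary twisting, or on irredundancy. The conclusion passes to all multiples of $N$. Some divisibility is needed because periodic classes are allowed. For Dehn twists none is needed, and we can also describe the group.

\begin{thm}\label{t:twist}
There is an $N=N(\Sigma)$ such that for every $n\geq N$ and any simple closed curves $a_1,\ldots,a_k$, the group $H=\langle T_{a_1}^n,\ldots,T_{a_k}^n\rangle$ embeds in a right-angled Artin group of rank at most $2^k-1$. Moreover, there are subgroups $1=H_0<\cdots<H_j=H$, with $j\leq k$, such that
\[H_{i+1}=H_i*_{C_i}(C_i\times\langle t_i\rangle).\]
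Here $t_i$ is the $n$th power of a Dehn twist and $C_i$ is its centralizer in $H_i$.
\end{thm}

With a uniform exponent, the given powers need not be a right-angled Artin system: consider intersecting curves $a,b$ together with $T_a^n(b)$. In Theorem \ref{t:main}, ``embeds in'' cannot be replaced by ``is'', by an example with three multitwists in \cite[Section 5]{Kob}.

\subsection{Normal subgroups}
Dilatation is a conjugacy invariant, so Theorem \ref{t:main} applies to normal closures.

\begin{cor}\label{c:normal}
Let $W$ be generated by the $N(\Sigma,\lambda)$th powers of all mapping classes of dilatation at most $\lambda$. Every finitely generated subgroup of $W$ embeds in a right-angled Artin group. In particular, any finite set of mapping classes has powers whose normal closure has this property.
\end{cor}

By the corresponding facts for right-angled Artin groups \cite{DT,HW,Bau}, the group $W$ is bi-orderable, its finitely generated subgroups are linear over $\bZ$, and any two of its elements commute or generate a free group.

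\subsection{Remarks on earlier work}
Seo \cite{Seo} and Runnels \cite{Run} made Koberda's exponent effective. For twists, Runnels obtains $15+\max i(a_i,a_j)$. Clay, Leininger and Mangahas \cite{CLM} constructed undistorted examples, and Oh and Park \cite{OP1,OP2} extended the theory to hierarchically hyperbolic groups. In these results the exponent depends on the relative position of the mapping classes. Fujiwara \cite{Fuj} found a uniform exponent for two pseudo-Anosov classes.

The normal closure of a suitable power of a pseudo-Anosov class is free, by Dahmani, Guirardel and Osin \cite{DGO}. Clay, Mangahas and Margalit \cite{CMM} showed that such normal closures are right-angled Artin groups when the supports are large enough. Brendle and Margalit \cite{BrM} showed that they are not when the supports are small. Corollary \ref{c:normal} covers all supports.

The closest earlier result is due to Dahmani \cite{Dah}. He proved that the group generated by suitable powers of all Dehn twists has a presentation by commutators of conjugates of generators, and he built this group by successive amalgams. Such a presentation does not itself give an embedding in a right-angled Artin group.

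Our argument is a version of the windmills of \cite{DGO,Dah,CMM,BDDKPS}. Its axioms are adapted from \cite{BBF} and \cite{Dah}. Shortening elements and rotating the tail of a path are ideas from \cite{Dah,DHS}, and the Behrstock inequality for axes appears in \cite{Run}. We add two ingredients. First, we grow windmills one orbit at a time from an arbitrary base point, and comparing two base points produces the embedding. Second, we modify annular projections so that commuting twists act trivially on them.

\subsection{Notes and open questions}
We do not settle Koberda's question as he posed it. Our right-angled Artin group is an abstract one, and we do not claim that it lies in $\Mod(\Sigma)$. Also, our exponent depends on $\lambda$.

\begin{quest}
Does Theorem \ref{t:main} hold with $N$ depending only on $\Sigma$?
\end{quest}

Our proof uses $\lambda$ to bound the projections of pseudo-Anosov axes to subsurfaces and to each other, and no such bound holds in general. In genus at least three, $\Mod(\Sigma)$ does not virtually embed in a right-angled Artin group \cite{Kob}. A positive answer would therefore give an infinite, finitely generated quotient of exponent $N$, so it would contain a negative solution of the bounded Burnside problem.

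\section{Windmills as the basic tool}

\subsection{Spinning systems}
Let a group $G$ act on a set $P$ of {\bf points}, preserving a subset $\bY$ of {\bf pivots} and a reflexive symmetric relation $\sim$. Points $x,x'$ are {\bf compatible} if $x\sim x'$. Otherwise they are {\bf transverse}, written $x\tr x'$.

Suppose each pivot $y$ has an infinite cyclic subgroup $R_y<G$ and a pseudometric $d_y$ on $\{x: x\tr y\}$, both depending equivariantly on $y$. We call this a {\bf spinning system} if there is a $\theta>0$ such that the following hold for all pivots $y,z$ and points $x,x'$.
\begin{enumerate}
\item[(S1)] $R_y$ fixes each point compatible with $y$. If $y\neq z$ then $R_y\neq R_z$. If $y\neq z$ and $y\sim z$, then $R_y$ commutes with $R_z$ and $d_y(x,rx)=0$ for $r\in R_z$.
\item[(S2)] If $x\sim x'$ then $d_y(x,x')\leq\theta$.
\item[(S3)] If $d_y(x,z)>\theta$, so that $x\tr z$, then $d_z(x,y)\leq\theta$.
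\item[(S4)] Given $x,x'$, only finitely many $y$ satisfy $d_y(x,x')>\theta$.
\item[(S5)] $d_y(x,rx)\geq100\theta$ for $1\neq r\in R_y$.
\item[(S6)] Some point is transverse to every pivot.
\end{enumerate}
Statements about all values of a distance, including bounds on diameters, refer to the cases in which it is defined.

A {\bf chain} is a sequence $x_0,\ldots,x_{m+1}$ such that, for $1\leq i\leq m$, the point $x_i$ is a pivot and $d_{x_i}(x_{i-1},x_{i+1})>2\theta$.

\begin{lemma}\label{l:chain}
The terms of a chain are pairwise transverse. For $i<j<l$ we have $d_{x_j}(x_i,x_{j-1})\leq\theta$ and $d_{x_j}(x_{j+1},x_l)\leq\theta$.
\end{lemma}
\begin{proof}
Fix $i$ and induct on $j$. If $d_{x_j}(x_i,x_{j-1})\leq\theta$ then $d_{x_j}(x_i,x_{j+1})>\theta$. So $x_i\tr x_{j+1}$, and (S3) gives the next inequality. The second assertion is symmetric.
\end{proof}

\begin{lemma}\label{l:first}
Let $\bT\subset\bY$, and suppose that $d_w(x,x')>3\theta$ for some $w\in\bT$. Then such a $w$ can be chosen with $d_v(x,w)\leq4\theta$ for all $v\in\bT$.
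\end{lemma}
\begin{proof}
Suppose that $d_v(x,w)>4\theta$ with $v\in\bT$. Then $d_w(x,v)\leq\theta$, so $d_w(v,x')>2\theta$, so $d_v(w,x')\leq\theta$. Hence $d_v(x,x')>3\theta$, and we replace $w$ by $v$.

If this never stops, we obtain $w_1,w_2,\ldots$ with $d_{w_i}(x,w_{i-1})>4\theta$ and $d_{w_i}(x,w_{i+1})\leq\theta$. These form a chain, so they are distinct. This contradicts (S4).
\end{proof}

\subsection{Playing ping--pong on a windmill}
For $\bS\subset\bY$, put $H(\bS)=\langle R_y:y\in\bS\rangle$. Call $\bS$ {\bf closed} if it is $H(\bS)$--invariant.

\begin{prop}\label{p:wind}
Let $\bS$ be closed, let $H=H(\bS)$, and let $\kappa$ be any point. There is an increasing family of closed sets $\bS_\alpha$, indexed by the ordinals $\alpha\leq\gamma$ and continuous at limits, with $\bS_0=\{y\in\bS:y\sim\kappa\}$ and $\bS_\gamma=\bS$. With $H_\alpha=H(\bS_\alpha)$, it has the following properties.
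\begin{enumerate}
\item For $\alpha<\gamma$ there is a $y_\alpha\in\bS\setminus\bS_\alpha$ with $\bS_{\alpha+1}=H_{\alpha+1}(\bS_\alpha\cup\{y_\alpha\})$ and
\[H_{\alpha+1}=H_\alpha*_{C_\alpha}(R_{y_\alpha}\rtimes C_\alpha),\qquad C_\alpha=\Stab_{H_\alpha}(y_\alpha).\]
\item $\Stab_H(\kappa)=H_0$.
\item There is an $H$--invariant function $\cx$ from $H\kappa\times H\kappa$ to a well-ordered set such that, whenever $\nu\neq\nu'$, there are $w\in\bS$ and $1\neq r\in R_w$ with
\[w\tr\nu,\nu',\qquad d_w(r\nu,\nu')\leq21\theta,\qquad \cx(r\nu,\nu')<\cx(\nu,\nu').\]
\end{enumerate}
\end{prop}

\begin{proof}
Call $\bS$ {\bf tidy} if distinct pivots in one $H(\bS)$--orbit in $\bS$ are transverse. We first assume that $\bS$ is tidy, and remove this assumption in Step 5.

A pair $(x,x')$ is {\bf $K$--reduced over $\bT$} if there are no $w\in\bT$ and $1\neq r\in R_w$ for which $d_w(rx,x')$ is defined and at most $K$. By (S5), a pivot with $d_w(x,x')<100\theta-K$ cannot violate this condition.

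We use transfinite recursion. At stage $\alpha$, the points of $H_\alpha\kappa$ are called {\bf frames}, and the pivots in $\bS\setminus\bS_\alpha$ are called {\bf outer}. Every outer pivot is transverse to every frame, because $\bS_0\subset\bS_\alpha$. Put $V=\bS_\alpha\cup H_\alpha\kappa$. We maintain (1)--(3) for $\bS_\alpha$, together with two further conditions.
\begin{enumerate}
\item[(a)] For $\beta<\alpha$, the pair $(\kappa,y_\beta)$ is $26\theta$--reduced over $\bS$, and $d_v(\kappa,y_\beta)\leq4\theta$ for all $v\in\bS\setminus\bS_\beta$.
\item[(b)] For each outer $u$ there is a frame $\nu$ such that $(\nu,u)$ is $27\theta$--reduced over $\bS_\alpha$.
\end{enumerate}
For $\alpha=0$ all of this is clear, since $H_0$ fixes $\kappa$.

\medskip\noindent\emph{Step 1: for each outer $u$, the $d_u$--diameter of $V$ is at most $12\theta$.}
Call a frame $\nu$ an {\bf anchor} of $q\in V$ if $(\nu,q)$ is $26\theta$--reduced over $\bS_\alpha$ and $d_v(\nu,q)\leq4\theta$ for all outer $v$. This notion is $H_\alpha$--invariant. By (S2) and (a), $\kappa$ is an anchor of itself, of each point of $\bS_0$, and of each $y_\beta$. So every point of $V$ has an anchor.

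Let $x,x'\in V$ be transverse to $u$. There is a $q\in V$ with
\begin{equation}\label{e:gate}
q\tr u,\qquad d_u(x,q)\leq\theta,\qquad d_w(u,q)\leq4\theta\ \text{ for all }w\in\bS_\alpha.
\end{equation}
Indeed, either $q=x$ works, or we apply Lemma \ref{l:first} to $(u,x)$ and use (S3). Choose $q'$ for $x'$ in the same way, and let $\nu,\nu'$ be anchors of $q,q'$. Make all these choices so that $\cx(\nu,\nu')$ is minimal. It suffices to show that $d_u(\nu,\nu')\leq2\theta$.

Suppose $\nu\neq\nu'$, and take $w\in\bS_\alpha$ and $r$ from (3).
\begin{itemize}
\item If $w\sim q$, then $r\nu$ is an anchor of $q$.
\item If $w\sim q'$, then $r^{-1}\nu'$ is an anchor of $q'$.
\item If $w\sim u$, then $rq$ satisfies \eqref{e:gate} by (S1), and it has anchor $r\nu$.
\end{itemize}
Each case contradicts minimality, so $w$ is transverse to $q$, $q'$ and $u$.

If $d_w(\nu',u)\leq\theta$, then $d_w(r\nu,q)\leq21\theta+\theta+4\theta$, which is impossible since $\nu$ is an anchor of $q$. So $d_w(\nu',u)>\theta$. Symmetrically, $d_w(\nu,u)>\theta$. Two applications of (S3) give $d_u(\nu,\nu')\leq2\theta$.

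\medskip\noindent\emph{Step 2: the choice of $y=y_\alpha$.}
Suppose $\bS_\alpha\neq\bS$. By (b) and translation, there is an outer $u$ with $(\kappa,u)$ $27\theta$--reduced over $\bS_\alpha$. If $d_v(\kappa,u)\leq3\theta$ for all outer $v$, put $y=u$.

Otherwise Lemma \ref{l:first} gives an outer $y$ with $d_y(\kappa,u)>3\theta$ and $d_v(\kappa,y)\leq4\theta$ for all outer $v$. Suppose that $d_w(r\kappa,y)\leq26\theta$ with $w\in\bS_\alpha$ and $1\neq r\in R_w$. Then $d_w(\kappa,y)>\theta$, so $d_y(\kappa,w)\leq\theta$. Hence $d_y(w,u)>2\theta$, and so $d_w(y,u)\leq\theta$. This gives $d_w(r\kappa,u)\leq27\theta$, a contradiction. In both cases $y$ satisfies (a).

\medskip\noindent\emph{Step 3: the tree.}
Let $Z=H_\alpha y$ and $U=V\cup Z$. Distinct points of $Z$ are transverse, and this is our only use of tidiness. For $z\in Z$ and $h\in H_\alpha$ we have $d_z(h\kappa,hy)\leq4\theta$ by (a). By Step 1, the $d_z$--diameter of $U$ is therefore at most $20\theta$.

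Let $\widehat H$ be the abstract amalgam in (1). It acts on $P$ through its map to $G$. The vertices of its Bass--Serre tree are {\bf chambers} $gH_\alpha$ and {\bf hinges} $g(R_y\rtimes C_\alpha)$. A chamber $c=gH_\alpha$ carries the set $U_c=gU$ and the frames $gH_\alpha\kappa$. We label a hinge by the pivot $gy$. The hinges adjacent to $c$ are labelled bijectively by $gZ$. The chambers adjacent to a hinge $z$ are permuted simply transitively by $R_z$.

Consider a geodesic $c_0,z_1,c_1,\ldots,z_m,c_m$ with $m\geq1$, and write $c_i=r_ic_{i-1}$ with $1\neq r_i\in R_{z_i}$. Let $x\in U_{c_0}$ be transverse to $z_1$, and let $x'\in U_{c_m}$ be transverse to $z_m$. In the sequence $x,z_1,\ldots,z_m,x'$, the neighbours of $z_i$ lie in $U_{c_{i-1}}$ and $r_iU_{c_{i-1}}$. By (S5), their $d_{z_i}$--distance is at least $80\theta$. So the sequence is a chain, and Lemma \ref{l:chain} gives
\begin{equation}\label{e:tree}
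x\tr x',\qquad d_{z_1}(r_1x,x')\leq21\theta.
\end{equation}

This applies to any frames of $c_0$ and $c_m$. Hence every element of $\widehat H\setminus H_\alpha$ moves $\kappa$. So $\widehat H$ maps isomorphically to $H_{\alpha+1}=\langle H_\alpha,R_y\rangle$, and (1) and (2) hold at stage $\alpha+1$.

For (3), suppose that $g^{-1}g'\in H_{\beta+1}\setminus H_\beta$. Put $\cx(g\kappa,g'\kappa)=(\beta,m)$, where $m$ is the number of hinges between $H_\beta$ and $g^{-1}g'H_\beta$ in the tree of stage $\beta$. Order these pairs lexicographically, and give $\cx(\nu,\nu)$ a least value. This is well defined by (2). After translating so that $g=1$, the choice $w=z_1$, $r=r_1$ satisfies (3) by \eqref{e:tree}.

\medskip\noindent\emph{Step 4: condition (b).}
Let $u\in\bS\setminus\bS_{\alpha+1}$. An {\bf exit} from a chamber $c$ consists of an adjacent hinge $z\tr u$, an element $1\neq r\in R_z$ and a frame $\nu$ of $c$ with $d_z(r\nu,u)\leq27\theta$. Starting from the chamber $H_\alpha$, move from $c$ to $rc$ as long as there is an exit.

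Two successive moves cannot use the same hinge $z$. If they did, some frame would be moved a $d_z$--distance at most $20\theta+27\theta+27\theta$ by a nontrivial element of $R_z$. So the moves follow a geodesic, whose hinges form a chain. At each such hinge $z$, the frame $\nu$ used satisfies $d_z(\nu,u)\geq73\theta$ and $d_z(\kappa,\nu)\leq21\theta$. Hence $d_z(\kappa,u)>\theta$, and the process stops by (S4).

After translating $u$, we may assume that the chamber $H_\alpha$ has no exit. Take the frame $\nu$ given by (b) at stage $\alpha$. Then $(\nu,u)$ is $27\theta$--reduced over $\bS_\alpha\cup Z$.

Let $w\tr u$ be any other pivot in $\bS_{\alpha+1}$. Take a shortest geodesic $c_0,z_1,\ldots,c_m$ from $c_0=H_\alpha$ with $w\in U_{c_m}$. Then $w\tr z_m$, since otherwise $r_m$ would fix $w$. By \eqref{e:tree} we have $d_{z_1}(r_1\nu,w)\leq21\theta$. So $d_{z_1}(\nu,w)>\theta$, and $d_w(\nu,z_1)\leq\theta$.

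If $u\sim z_1$ then $d_w(z_1,u)\leq\theta$ by (S2). If $u\tr z_1$, then $d_{z_1}(r_1\nu,u)>27\theta$ because there is no exit. So $d_{z_1}(u,w)>6\theta$, and again $d_w(z_1,u)\leq\theta$. Thus $d_w(\nu,u)\leq2\theta$, which proves (b) at stage $\alpha+1$.

At a limit ordinal $\alpha$ we take unions, and only (b) needs proof. By (S4), some $\bS_\beta$ with $\beta<\alpha$ contains every $w\in\bS_\alpha$ with $d_w(\kappa,u)>\theta$. Take $\nu$ from (b) at stage $\beta$. Step 1 gives $d_w(\nu,u)\leq13\theta$ for $w\in\bS_\alpha\setminus\bS_\beta$, so $\nu$ still works. The recursion ends when $\bS_\alpha=\bS$. This proves the proposition for tidy sets.

\medskip\noindent\emph{Step 5: every closed set is tidy.}
The amalgam in (1) has a retraction $\rho\colon H_{\alpha+1}\to H_\alpha$ that kills $R_{y_\alpha}$. If $x,x'\in\bS_\alpha$ and $hx=x'$ with $h\in H_{\alpha+1}$, then $R_{\rho(h)x}=\rho(hR_xh^{-1})=R_{x'}$. By (S1), $\rho(h)x=x'$. Also, $\rho$ kills no conjugate of $R_x$. Therefore:
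\begin{equation}\label{e:orbits}
\text{distinct $H_\alpha$--orbits in $\bS_\alpha\cup H_\alpha y_\alpha$ lie in distinct $H_{\alpha+1}$--orbits.}
\end{equation}

Now let $\bS$ be any closed set, and run the recursion from a point $\kappa$ given by (S6). Then $\bS_0$ is empty. We show inductively that each $\bS_\alpha$ is tidy. Limit stages are clear.

Suppose that $\bS_\alpha$ is tidy. Apply (3) to this set with base point $y_\alpha$. It shows that distinct points of $H_\alpha y_\alpha$ have distance at least $79\theta$ at some pivot, so they are transverse. Thus Steps 3 and 4 go through.

Two compatible pivots of $\bS_{\alpha+1}$ lie in a common $U_c$. Otherwise we could choose chambers containing them as close together as possible, and contradict \eqref{e:tree}. If the two pivots lie in one $H_{\alpha+1}$--orbit, translate them into $U$. By \eqref{e:orbits} they then lie in one $H_\alpha$--orbit, so they are equal. Hence $\bS_{\alpha+1}$ is tidy.
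\end{proof}

Apply (2) to $\bS_\alpha$ with base point $y_\alpha$. It shows that $C_\alpha$ is generated by the groups $R_w$ with $w\in\bS_\alpha$ and $w\sim y_\alpha$. By (S1), $C_\alpha$ is therefore the centralizer of $R_{y_\alpha}$ in $H_\alpha$, and the semidirect product in (1) is direct.

\subsection{Embedding windmills in right-angled Artin groups}
A {\bf standard subgroup} of a right-angled Artin group is one generated by a set of vertices. To make the induction work, we keep track of point stabilizers.

\begin{thm}\label{t:abstract}
Let $\bS$ be a closed set with $k<\infty$ orbits under $H=H(\bS)$, and let $\kappa$ be a point. Then $\gamma\leq k$ in Proposition \ref{p:wind}. Moreover, $H$ embeds in a right-angled Artin group of rank at most $2^k-1$ in such a way that $\Stab_H(\kappa)$ is the preimage of a standard subgroup.
\end{thm}
\begin{proof}
By \eqref{e:orbits} and transfinite induction, each step of the windmill adds exactly one orbit, and no two orbits ever merge. So $\gamma\leq k$. We now induct on $k$, the case $k=0$ being trivial.

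Suppose first that $\gamma>0$, and consider the last step
\[H=H'*_C(C\times R_y),\qquad H'=H(\bS'),\qquad C=\Stab_{H'}(y).\]
The set $\bS'$ has $k-1$ orbits, and $\Stab_H(\kappa)=\Stab_{H'}(\kappa)$. Apply the inductive hypothesis to $\bS'$ twice, once with the point $y$ and once with the point $\kappa$. The product of the two embeddings is an embedding $\phi\colon H'\to A=A_1\times A_2$. There are standard subgroups $B,B'<A$ with
\[\phi^{-1}(B)=C,\qquad \phi^{-1}(B')=\Stab_{H'}(\kappa).\]

The group $A^+=A*_B(B\times\bZ)$ is a right-angled Artin group of rank at most $2(2^{k-1}-1)+1$. Extend $\phi$ to $H$ by sending a generator of $R_y$ to the new vertex. Since $\phi^{-1}(B)=C$, reduced words for the first amalgam go to reduced words for the second. So the extension is injective, and the preimage of $A$ is $H'$. The preimage of $B'$ is therefore $\Stab_H(\kappa)$.

If $\gamma=0$, then $H$ fixes $\kappa$. Use the embedding just constructed for a point given by (S6), and take the whole group as the standard subgroup.
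\end{proof}

\section{Spinning systems in mapping class groups}

Fix $\lambda\geq1$. In this section, ``bounded'' means bounded in terms of $\Sigma$ and $\lambda$.

A {\bf domain} is a connected essential subsurface other than a pair of pants. Annuli and $\Sigma$ itself are allowed. We write $\mC(Z)$ for the curve graph of a domain, $\pi_Z$ for subsurface projection, and $d_Z$ for the diameter of a union of projections. Markings are complete and clean, and we regard them as sets of curves. We use the following standard facts.
\begin{itemize}
\item $\mC(Z)$ is hyperbolic, and pseudo-Anosov maps act loxodromically \cite{MM1}.
\item The distance $d_Z$ between two curves is bounded in terms of their intersection number. Two markings have $d_Z$ above a fixed constant for only finitely many $Z$ \cite{MM2}.
\item (Bounded geodesic image \cite{MM2}.) If $Y$ is properly nested in $Z$, then a geodesic in $\mC(Z)$ all of whose vertices cut $Y$ has bounded projection to $Y$.
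\item (Behrstock inequality \cite{Beh}.) If $Y$ and $Z$ overlap and $\mu$ is a marking, then $\min\{d_Y(\mu,\partial Z),d_Z(\mu,\partial Y)\}$ is bounded.
\item For a nonannular $Z$, consider finitely many orbits of pseudo-Anosov quasi-axes in $\mC(Z)$. The nearest point projections between non-parallel ones have uniformly bounded diameter \cite{BF,Bow}; see also \cite{BBF}.
\end{itemize}

\subsection{Reducible mapping classes}\label{ss:red}
There is an $N_1=N_1(\Sigma)$ such that $f^{N_1}$ is pure for every $f$ \cite{Iv}. Consider pairs $(Y,\varphi)$, where $Y$ is a nonannular domain and $\varphi$ is a pseudo-Anosov class of its interior with stretch factor at most $\lambda^{N_1}$. There are finitely many such pairs up to the action of $\Mod(\Sigma)$ \cite{AY,Iv2}. The stabilizer $E$ of the pair of invariant laminations of $\varphi$, in the mapping class group of the interior of $Y$, is virtually cyclic \cite{McC}. We call $y=(Y,E)$ an {\bf axis} with {\bf support} $Y$.

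A mapping class supported in $Y$ is {\bf untwisted} if it fixes a vertex of the annular graph of each boundary curve of $Y$. Fractional Dehn twist coefficients are rational \cite{HKM}. After passing to a power, we can therefore make them zero by composing with boundary twists, and the result is untwisted.

Consequently there is one integer $M$ such that, for every axis $y$, the $M$th powers in $E$ generate an infinite cyclic group whose generator has an untwisted extension $t_y\in\Mod(\Sigma)$. This extension is unique, since two extensions differ by a boundary multitwist. So $\langle t_y\rangle$ depends equivariantly on $y$. For a curve $a$, put $t_a=T_a$. By construction:
\begin{equation}\label{e:decomp}
\text{if $\lambda(f)\leq\lambda$, then $f^{N_1M}$ is a product of powers of pairwise commuting elements $t_y$.}
\end{equation}

Let $\bY$ be the set of all curves and axes, and let $P$ consist of $\bY$ and all markings. Two distinct elements of $\bY$ are compatible if their supports can be realized disjointly. In particular, an axis is compatible with the boundary curves of its support. A marking is compatible only with itself. For an integer $n\geq1$, put $R_y=\langle t_y^n\rangle$.

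Let $a$ be a curve and let $w\in\bY$ be compatible with $a$ and different from it. Then $t_w$ fixes a vertex of $\mC(a)$. Indeed, either $a$ is a boundary curve of the support of the axis $w$, or some curve crosses $a$ and misses the support of $w$. Since $t_w$ commutes with $T_a$, which acts coboundedly on $\mC(a)$, we obtain:
\begin{equation}\label{e:elliptic}
\text{every power of $t_w$ moves every vertex of $\mC(a)$ a bounded distance.}
\end{equation}

\subsection{Angles}
Assign a set of curves $m(x)$ to each point $x$, equivariantly, as follows. A curve or a marking gives its own set of curves. For an axis $y$, let $m(y)$ be the $\Stab(y)$--orbit of a nonperipheral curve in its support $Y$. Since there are finitely many orbits of axes, $m(y)$ is a uniform quasi-geodesic in $\mC(Y)$. It fills $Y$.

The set $\pi_Z(m(x))$ has bounded diameter unless $x$ is an axis with support $Z$. This needs proof only for an axis $x$, with support $Y$ say. If $\partial Y$ cuts $Z$, use that $m(x)$ is disjoint from $\partial Y$. If $Z$ is properly nested in $Y$, the curves of $m(x)$ near $\partial Z$ in $\mC(Y)$ have bounded intersection numbers, by periodicity. The remaining tails have bounded projection by the bounded geodesic image theorem.

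For an axis $y$ with support $Y$, let $\mD(y)=\{Y\}$. For a curve $a$, let $\mD(a)$ consist of the annulus about $a$ and \emph{all nonannular domains having $a$ as a boundary curve}. If $x\tr y$, then $m(x)$ cuts every domain in $\mD(y)$.

Define a pseudometric $\delta_y$ on the points transverse to $y$. Set $\delta_y(x,x)=0$, and for $x\neq x'$ proceed as follows.
\begin{itemize}
\item For a curve $a$, let $\delta_a(x,x')=\sup\{d_Z(m(x),m(x')):Z\in\mD(a)\}$.
\item For an axis $y$, let $\delta_y(x,x')$ be the diameter of the nearest point projection of $\pi_Y(m(x)\cup m(x'))$ to $m(y)$.
\end{itemize}

\begin{lemma}\label{l:angles}
The pseudometrics $\delta_y$ are finite and equivariant, and they satisfy (S2), (S3) and (S4) for some $\theta=\theta(\Sigma,\lambda)$.
\end{lemma}
\begin{proof}
Equivariance is clear. Axiom (S2) holds because disjoint curves have nearby projections.

For each point $x$ there is a marking $\mu(x)$ whose projection comes boundedly close to $\pi_Z(m(x))$ whenever the latter is nonempty. For an axis, take a marking that has bounded intersection with a finite subset of $m(x)$ filling the support. Then $\delta_y(x,\mu(x))$ is bounded for all $y\tr x$. So it suffices to prove the remaining claims when the points $x,x'$ in the axioms are markings. Finiteness is then clear.

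For (S4), note that a large value of $\delta_y$ gives a large value of $d_Z$ for some $Z\in\mD(y)$. There are finitely many such $Z$, and each belongs to $\mD(a)$ for finitely many curves $a$. An axis with support $Z$ and large $\delta_y$ fellow travels a long subsegment of a fixed finite geodesic in $\mC(Z)$. Distinct axes have bounded overlap, so there are finitely many such axes.

For (S3), suppose that $\delta_y(\mu,z)$ and $\delta_z(\mu,y)$ are both large. If $y$ and $z$ are axes with the same support, this is impossible, since they are quasi-geodesics in a hyperbolic space with bounded mutual projections. Otherwise, choose $Y\in\mD(y)$ and $Z\in\mD(z)$ with $d_Y(\mu,m(z))$ and $d_Z(\mu,m(y))$ large. As $y\tr z$, these domains are neither equal nor disjoint. They cannot overlap, by the Behrstock inequality, since $m(y)$ is disjoint from $\partial Y$ and $m(z)$ is disjoint from $\partial Z$.

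So we may assume that $Y$ is properly nested in $Z$. Then $z$ is an axis, since a curve in $\partial Z$ would be compatible with $y$. A geodesic in $\mC(Z)$ from $\pi_Z(\mu)$ to a nearest point of $m(z)$ has a vertex that does not cut $Y$, by the bounded geodesic image theorem. This vertex is close to $\pi_Z(m(y))$. Hence $\delta_z(\mu,y)$ is bounded, a contradiction.
\end{proof}

\subsection{The issue with accumulated twisting}
The pseudometrics $\delta_y$ do not satisfy (S1). Twists about curves disjoint from $a$ can generate a group with unbounded orbits in $\mC(a)$; see the discussion in \cite{OP1}. We will pass to the quotient of $\delta_a$ by this group, and must show that (S5) survives. The nonannular domains were included in $\mD(a)$ for the sake of the next lemma.

\begin{lemma}\label{l:path}
For each $K$ there is an $\ell$ with the following property. Suppose that $g\in\Mod(\Sigma)$ fixes a curve $a$ and that $\delta_a(x,gx)\leq K$ for some $x\tr a$. Then there are curves $b_0,\ldots,b_\ell$, each crossing $a$, with $b_\ell=gb_0$ and $i(b_j,b_{j+1})\leq\ell$ for all $j$.
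\end{lemma}
\begin{proof}
Projecting $\mu(x)$ to the product region of $a$ \cite{BM} gives a marking $\mu$ with $a$ in its base and with $d_Z(\mu,m(x))$ bounded for all $Z\in\mD(a)$. Since $g$ permutes $\mD(a)$, the numbers $d_Z(\mu,g\mu)$ with $Z\in\mD(a)$ are bounded in terms of $K$.

Join $\mu$ to $g\mu$ by a hierarchy whose main geodesic is the single vertex $a$. We use two groups of facts from \cite[Sections 4--6]{MM2}.
\begin{itemize}
\item A domain $Z$ supports at most one geodesic of the hierarchy, and its length differs from $d_Z(\mu,g\mu)$ by a bounded amount. If $Z\neq\Sigma$ supports a geodesic, then $Z$ is a component domain of a simplex of a geodesic with larger domain.
\item The hierarchy resolves into a sequence of slices. Each move advances along one edge of one geodesic and changes nothing outside the domain of that geodesic. No edge is used twice. Clean markings compatible with consecutive slices are a bounded number of elementary moves apart.
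\end{itemize}

All domains of the hierarchy other than $\Sigma$ are disjoint from $a$. So if such a domain contains a member of $\mD(a)$, it belongs to $\mD(a)$. By downward induction on complexity, the total length of the geodesics with domain in $\mD(a)$ is bounded in terms of $K$.

A move in any other domain changes neither the pairs of pants adjacent to $a$ nor the vertex of the slice in $\mC(a)$. During such a move we may keep the same clean transversal to $a$. The transversal therefore changes a number of times bounded in terms of $K$, each time to a curve that meets it boundedly often. Take the $b_j$ to be these transversals, with repetitions if necessary.
\end{proof}

A {\bf clique} is a set $\sigma$ of pairwise compatible elements of $\bY$. It has at most $\xi$ elements. Let $\lk\sigma$ be the set of elements of $\bY\setminus\sigma$ compatible with all of $\sigma$. Put $W_\sigma=H(\lk\sigma)$ and $R_\sigma=H(\sigma)$. These groups commute with each other and fix $\sigma$ pointwise, and $\lk\sigma$ is closed.

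For $y\in\lk\sigma$, the group $W_{\sigma\cup\{y\}}R_\sigma$ fixes $y$ and preserves $\delta_y$. So we may define a pseudometric
\[d_y^\sigma(x,x')=\inf\{\delta_y(x,hx'):h\in W_{\sigma\cup\{y\}}R_\sigma\}.\]

\begin{prop}\label{p:spin}
There is an $n_0=n_0(\Sigma,\lambda)$ such that the following holds for all $n\geq n_0$ and every clique $\sigma$, including the empty one. The action of $W_\sigma$ on $P$, with pivots $\lk\sigma$ and pseudometrics $d_y^\sigma$, is a spinning system.
\end{prop}
\begin{proof}
Equivariance, (S1) and (S6) hold by construction. Since $d_y^\sigma\leq\delta_y$, Lemma \ref{l:angles} gives (S2)--(S4). It remains to prove (S5).

Given $K$, take $\ell$ from Lemma \ref{l:path}. Let $F(K)$ bound $\delta_w(b_0,b_\ell)$ whenever $b_0,\ldots,b_\ell$ are curves transverse to $w\in\bY$ with $i(b_j,b_{j+1})\leq\ell$. Put
\[L_1=100\theta,\qquad L_{j+1}=F(L_j)+100\theta.\]
These numbers do not depend on $n$. It suffices to prove, for $n$ large, that
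\begin{equation}\label{e:claim}
\delta_y(x,hzr\,x)\geq L_{|\tau|}
\end{equation}
for every clique $\tau$ and all $y\in\tau$, $x\tr y$, $h\in W_\tau$, $z\in R_{\tau\setminus\{y\}}$ and $1\neq r\in R_y$. Indeed, \eqref{e:claim} for $\tau=\sigma\cup\{y\}$ says that $R_y$ moves every point a $d_y^\sigma$--distance at least $L_{|\sigma|+1}$.

If $y$ is an axis with support $Y$, then $hz$ acts trivially on $\mC(Y)$. The element $r$ translates along $m(y)$ by an amount that is at least linear in $n$. So \eqref{e:claim} holds for $n$ large.

For curves we use downward induction on $|\tau|$. We may assume that $\lk\tau$ is empty, or else that it is a spinning system in which nontrivial elements of $R_w$ move points a $d_w^\tau$--distance at least $L_{|\tau|+1}$.

Suppose that \eqref{e:claim} fails for a curve $y=a$, and put $K=L_{|\tau|}$. Lemma \ref{l:path} gives curves $b=b_0,\ldots,b_\ell=hb'$ crossing $a$, where $b'=zr\,b$ and $i(b_j,b_{j+1})\leq\ell$. Keep $b$, $b'$ and $\ell$ fixed. Among all such sequences and all $h\in W_\tau$, choose one that minimizes $\cx(b',hb')$. Here $\cx$ comes from Proposition \ref{p:wind}, applied to $\lk\tau$ with base point $b'$. We claim that $hb'=b'$. This is clear if $\lk\tau$ is empty.

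If $hb'\neq b'$, there are $w\in\lk\tau$ and $1\neq s\in R_w$ with
\[d_w^\tau(sb',hb')\leq21\theta,\qquad \cx(b',s^{-1}hb')<\cx(b',hb').\]
Since $zr\in R_\tau$, we have $b\tr w$ and $d_w^\tau(b,b')=0$. Therefore
\[\delta_w(b,hb')\geq d_w^\tau(b',hb')\geq L_{|\tau|+1}-21\theta>F(K).\]
By the definition of $F$, some $b_j$ is compatible with $w$. So $s$ fixes $b_j$, and it also fixes $a$. The sequence
\[b_0,\ldots,b_j,s^{-1}b_{j+1},\ldots,s^{-1}b_\ell\]
again consists of curves crossing $a$, with the same consecutive intersection numbers. It ends at $s^{-1}hb'$, which contradicts minimality. This proves the claim.

It follows that $\delta_a(b,zr\,b)\leq F(K)$. But $z$ moves the vertices of $\mC(a)$ a bounded distance by \eqref{e:elliptic}, while $r$ moves each of them a distance at least $n$ minus a bounded amount. This is a contradiction once $n$ is large compared with $F(L_1),\ldots,F(L_\xi)$.
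\end{proof}

\subsection{The proofs of Theorems \ref{t:main} and \ref{t:twist}}
Let $n\geq n_0$, and use the spinning system of Proposition \ref{p:spin} with $\sigma=\emptyset$. Given $y_1,\ldots,y_j\in\bY$, put $H=\langle R_{y_1},\ldots,R_{y_j}\rangle$. The set $\bS=H\{y_1,\ldots,y_j\}$ is closed, satisfies $H(\bS)=H$, and has at most $j$ orbits. By Theorem \ref{t:abstract}, $H$ embeds in a right-angled Artin group of rank at most $2^j-1$.

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $n=n_0$ and $N=N_1Mn_0$. By \eqref{e:decomp}, each $f_i^N$ is a product of elements of finitely many groups $R_y$. So $\langle f_1^N,\ldots,f_k^N\rangle$ lies in a group $H$ as above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:twist}]
Take $\lambda=1$, so that there are no axes, and put $N=n_0(\Sigma,1)$. For $n\geq N$, apply the paragraph above with $y_i=a_i$. To obtain the amalgams, apply Proposition \ref{p:wind} with a marking as base point, so that $H_0=1$. There are at most $k$ steps, by Theorem \ref{t:abstract}. The groups $C_i$ are centralizers by the remark after Proposition \ref{p:wind}.
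\end{proof}

\begin{proof}[Proof of Corollary \ref{c:normal}]
A finitely generated subgroup of $W$ lies in the subgroup generated by finitely many of the given powers, so Theorem \ref{t:main} applies. For the last assertion, let $\lambda$ be the largest dilatation in the finite set, and note that $W$ is normal.
\end{proof}

\end{document}
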